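\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bbone}{\mathbf{1}}
\newcommand{\wa}{{\bullet}}
\newcommand{\wb}{{\circ}}
\newcommand{\uRep}{\underline{\mathrm{Rep}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
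\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\len}{len}

\title{A counting proof of the structure theorem for the circular Delannoy category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be the group of orientation-preserving homeomorphisms of the circle. Harman, Snowden, and Snyder found the simple objects, blocks, branching rules, and semisimplification of the pre-Tannakian category attached to $G$. We give a short proof of their results. One Euler integral shows that the generic standard modules are simple and projective. A count of the length of Schwartz space then shows that what remains is a single block, and determines it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Harman and Snowden \cite{repst} build tensor categories from oligomorphic groups equipped with measures. Two basic examples come from the group $G$ of orientation-preserving homeomorphisms of the circle $\bS$, and from the stabilizer $H$ of a point $\infty$, which acts on the line $\bR=\bS \setminus \{\infty\}$. The \emph{Delannoy category} $\uRep(H)$ is semi-simple, and its simple objects were found in \cite{line}. The \emph{circular Delannoy category} $\uRep(G)$ is not semi-simple. Its structure was determined by Harman, Snowden, and Snyder in \cite{circle}, and the purpose of this paper is to give a simpler proof of their theorem.

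Throughout, $k$ is an algebraically closed field of characteristic~0, and $\cC$ is the category of finite length objects of $\uRep(G)$, which we call \emph{modules}.

\subsection{Representations of $G$} \label{ss:defs}

The following definitions are from \cite{circle}. For $n \ge 1$, let $\bS^{\{n\}}$ be the set of $n$-tuples of distinct points of $\bS$ in cyclic order. Let $X_n=\cC(\bS^{\{n\}})$ be its Schwartz space, that is, the space of $k$-valued functions invariant under the stabilizer of some finite subset of $\bS$. The rotation $\sigma(x_1,\ldots,x_n)=(x_n,x_1,\ldots,x_{n-1})$ induces an action of $\bZ/n$ on the module $X_n$, by push-forward.

A \emph{weight} is a word in the letters $\wa$ and $\wb$. Suppose $\lambda$ has length $\ell(\lambda)=n \ge 1$. Then $\bZ/n$ rotates $\lambda$ as well; write $N(\lambda)$ for the number of distinct rotations and $\Aut(\lambda)=\langle \sigma^{N(\lambda)} \rangle$ for the stabilizer. Let $W(\lambda)$ consist of the rotations of $\lambda$, together with the words obtained from them by deleting the last letter. The deleted letter can be recovered by counting letters, so $W(\lambda)$ has $2N(\lambda)$ elements.

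Arcs are read counterclockwise. An arc $(a,b]$ has \emph{type} $\wa$ and an arc $[a,b)$ has type $\wb$. Let $T_\lambda$ be the set of tuples $\bI=(I_1,\ldots,I_n)$ of such arcs, with $I_i$ of type $\lambda_i$, whose $2n$ endpoints are distinct and in cyclic order. The group $G$ is transitive on $T_\lambda$. We identify $\bI$ with $I_1 \times \cdots \times I_n$ and let $\psi_{\bI} \in X_n$ be its indicator function. The \emph{standard module} $\Delta_\lambda \subset X_n$ is generated by the $\psi_{\bI}$ with $\bI \in T_\lambda$. Note that $\sigma \Delta_\lambda=\Delta_{\sigma\lambda}$.

A \emph{pair} $(\lambda,\zeta)$ consists of a non-empty weight and a scalar with $\zeta^{\#\Aut(\lambda)}=1$. We let $\Delta_{\lambda,\zeta}$ be the $\zeta$-eigenspace of $\sigma^{N(\lambda)}$ on $\Delta_\lambda$. The pairs $(\lambda,\zeta)$ and $(\sigma^j\lambda,\zeta)$ are called \emph{equivalent}; the map $\sigma^j$ identifies their modules.

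For $m \in \bZ$, the \emph{constant} weight $\pi(m)$ is $\wa^m$ if $m \ge 0$ and $\wb^{-m}$ if $m \le 0$. Put $\epsilon(m)=(-1)^{m+1}$. The pairs $(\pi(m),\epsilon(m))$ with $m \ne 0$ are \emph{special}, and all others are \emph{generic}. For $m \ne 0$, put $D(m)=\Delta_{\pi(m),\epsilon(m)}$, and let $\bar m$ be the neighbor of $m$ that is closer to~0.

\subsection{Results}

The simple objects $L_\mu$ of $\uRep(H)$ are indexed by weights (see \S\ref{ss:H}). We prove the following theorem, which consists of the results (a)--(d) of \cite[\S 1.4]{circle}.

\begin{theorem}[Harman--Snowden--Snyder] \label{thm:main}
We have the following.
\begin{enumerate}
\item \textup{Classification of simples.} Each $\Delta_{\lambda,\zeta}$ has a unique maximal proper submodule, with simple quotient $M_{\lambda,\zeta}$. As $(\lambda,\zeta)$ runs over the pairs up to equivalence, these list the non-trivial simple modules without repetition.

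For generic $(\lambda,\zeta)$, the module $\Delta_{\lambda,\zeta}$ is simple, projective, and injective, and has categorical dimension~$0$. The remaining, or special, simples are $M(0)=\bbone$ and $M(m)=M_{\pi(m),\epsilon(m)}$ for $m \ne 0$. The module $M(m)$ has dimension $(-1)^m$, and $D(m)$ has length two, with submodule $M(\bar m)$.
\item \textup{Structure of modules.} Let $\cC_{\rm gen}$ and $\cC_{\rm sp}$ consist of the modules with only generic, respectively only special, constituents. Then $\cC=\cC_{\rm gen} \oplus \cC_{\rm sp}$, and $\cC_{\rm gen}$ is semi-simple. The category $\cC_{\rm sp}$ is equivalent to that of finitely generated $\bZ$-graded modules over $R=k[x,y]/(x^2,y^2)$, where $\deg x=-1$ and $\deg y=1$.
\item \textup{Branching rules.} We have $\Res M(m) \cong L_{\pi(m)}$, and $\Res M_{\lambda,\zeta} \cong \bigoplus_{\mu \in W(\lambda)} L_\mu$ for generic $(\lambda,\zeta)$. The module $\Ind L_\mu$ is the direct sum of the generic simples $M_{\lambda,\zeta}$ with $\mu \in W(\lambda)$, each taken once, and, if $\mu=\pi(m)$, the projective cover of $M(m)$.
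\item \textup{Semisimplification.} As a symmetric tensor category, the semisimplification $\cC^{\rm ss}$ is equivalent to the category $\cD$ of finite dimensional $\bZ^2$-graded vector spaces, with symmetry given by the sign rule for the total degree. The line of degree $(m,a)$ corresponds to the Heller shift $\Omega^a M(m)$.
\end{enumerate}
\end{theorem}

The remaining topic of \cite{circle}, the Delannoy loop model, is independent of this theorem and is not treated here.

\subsection{Method and earlier work}

The only earlier proof we know is that of \cite{circle}. It computes $\Res\Ind L_\mu$ from a Mackey formula and the branching rules of \cite{line}, and studies the action of normalizers on invariants. It then constructs a standard filtration of $\Ind L_\mu$ and an exact complex of special standard modules. Generic standard modules are shown to be simple by induction on length, and projective afterwards.

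We need none of these steps, because we prove projectivity first. In \S\ref{s:std} we write down an operator $r_\lambda \colon X_n \to \Delta_\lambda$. On $\Delta_\lambda$ it is the identity, unless $\lambda$ is constant, when it is $1+(-1)^n\sigma^{\pm 1}$. Thus it splits off $\Delta_{\lambda,\zeta}$ exactly when the pair is generic, which explains the sign $\epsilon(n)$. In \S\ref{s:count} we add up lower bounds for the lengths of summands of $X_n$ and obtain the exact length of $X_n$. As with the sum of squares formula for a finite group, it follows that all the bounds are sharp and that nothing has been missed.

No result of \cite{circle} is assumed. What we use about $G$ and $H$ is listed in \S\ref{ss:gen} and \S\ref{ss:H}, and all of it is also used in \cite{circle}. Several ideas are borrowed. The kernel of $r_\lambda$ is a circular version of the projector onto $L_\lambda$ in \cite[\S 5]{line}, and Lemma~\ref{lem:sym} is the usual unimodularity argument of \cite[\S 6.4]{EGNO}. From \cite{circle} we take the detection of weights by restricting functions, the passage from projectives to $R$-modules in \S\ref{ss:equiv}, and the formal part of the proof of (d) in \S\ref{ss:heller}.

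\subsection{Notation}

We also use the following:
\begin{description}[align=right,labelwidth=2.25cm,leftmargin=!]
\item[ $I_\mu$ ] the induced module $\Ind L_\mu$
\item[ {$[M:\mu]$} ] the multiplicity of $L_\mu$ in $\Res M$; we say $\mu$ \emph{occurs} in $M$ if it is non-zero
\item[ $\len M$ ] the length of $\Res M$
\item[ $e_\zeta$ ] the projection $\Delta_\lambda \to \Delta_{\lambda,\zeta}$, an idempotent of $k[\Aut(\lambda)]$
\end{description}

\section{Set-up and basic results}

\subsection{General theory} \label{ss:gen}

For an ordered set $U$, let $U^{(d)}$ be the set of increasing $d$-tuples. Volumes and integrals are taken with respect to the compactly supported Euler characteristic. Thus a product $\prod U_i^{(d_i)}$, with each $U_i$ an open arc, has volume $(-1)^{\sum d_i}$, while a half-open arc and $\bS$ have volume~0.

We use these facts from \cite[\S\S 10--13, 17]{repst}. The category $\cC$ is pre-Tannakian: it is an abelian rigid symmetric tensor category with finite dimensional $\Hom$ spaces and $\End(\bbone)=k$. The finite length objects of $\uRep(H)$ form a semi-simple pre-Tannakian category. Invariant integral kernels, and in particular pull-backs and push-forwards, define morphisms of Schwartz spaces. The Schwartz space of a transitive set is generated by any point mass.

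Restriction from $G$ to $H$ is an exact faithful tensor functor $\Res$. By \cite[Proposition~2.13]{line}, it has a two-sided adjoint $\Ind$ that preserves finite length, and $\Ind \cC(\bR^{(n-1)}) \cong X_n$.

\subsection{Representations of $H$} \label{ss:H}

For a weight $\mu$ of length $n \ge 0$, let $L_\mu \subset \cC(\bR^{(n)})$ be generated over $H$ by the indicator functions of products $I_1 \times \cdots \times I_n$, where $I_1<\cdots<I_n$ are half-open intervals of types $\mu_1,\ldots,\mu_n$. The $L_\mu$ list the simple objects of $\uRep(H)$ without repetition \cite[Theorem~4.3, Corollary~4.12]{line}. The dimension of $L_\mu$ is $(-1)^{\ell(\mu)}$ \cite[Corollary~5.7]{line}. Finally, $L_\mu$ has multiplicity $\binom{n}{\ell(\mu)}$ in $\cC(\bR^{(n)})$ \cite[Theorem~4.7]{line}.

\subsection{Schwartz spaces}

Adjunction and the last fact give
\begin{equation} \label{eq:ind}
\dim \Hom(I_\mu,M)=[M:\mu], \qquad X_n \cong \bigoplus_\mu I_\mu^{\oplus \binom{n-1}{\ell(\mu)}}.
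\end{equation}
The $H$-orbits on $\bS^{\{n\}}$ are the $n$ rotations of $\bR^{(n)}$ and the $n$ rotations of $\bR^{(n-1)} \times \{\infty\}$. Hence
\begin{equation} \label{eq:res}
\Res X_n=\bigoplus_{j \in \bZ/n} \sigma^j \big( \cC(\bR^{(n)}) \oplus \cC(\bR^{(n-1)}) \big).
\end{equation}
In particular, no weight of length greater than $n$ occurs in $X_n$.

\subsection{Projectives}

Induced modules are projective and injective, since $\uRep(H)$ is semi-simple. Each module $M$ is a quotient of $\Ind\Res M$. So $\cC$ has enough projectives, and all of them are injective. Also, if $P$ is projective then so is $P \otimes M$, as $\Hom(P \otimes M,-)=\Hom(P,M^\vee \otimes -)$ is exact.

\begin{lemma} \label{lem:sym}
The module $X_1$ is indecomposable. If $P$ is projective then
\begin{displaymath}
\dim\Hom(P,M)=\dim\Hom(M,P)
\end{displaymath}
for all modules $M$. In particular, a projective with $\End(P)=k$ is simple.
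\end{lemma}

\begin{proof}
We have $X_1=I_\varnothing$, so $\End(X_1)$ is two-dimensional by \eqref{eq:ind} and \eqref{eq:res}. The composite $X_1 \to \bbone \to X_1$ of integration and the inclusion of constants is non-zero, and squares to zero since $\vol(\bS)=0$. Thus $\End(X_1)$ is local, and $X_1$ is both the projective cover and the injective envelope of $\bbone$. For any projective $Q$, the dimensions of $\Hom(Q,\bbone)$ and $\Hom(\bbone,Q)$ therefore both count the summands of $Q$ isomorphic to $X_1$. Taking $Q=P \otimes M^\vee$ gives the formula.

Let $S$ be a simple quotient of $P$. By the formula, $S$ embeds in $P$. If $\End(P)=k$ then the composite $P \to S \to P$ is invertible, so $P \cong S$.
\end{proof}

\section{Standard modules} \label{s:std}

\subsection{Statement of results}

In this section we prove the following theorem.

\begin{theorem} \label{thm:std}
Let $(\lambda,\zeta)$ be a pair.
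\begin{enumerate}
\item The module $\Delta_{\lambda,\zeta}$ contains $L_\lambda$ exactly once, and is generated by it. Consequently, it has a unique maximal proper submodule, and $\End(\Delta_{\lambda,\zeta})=k$.
\item Every weight in $W(\lambda)$ occurs in $\Delta_{\lambda,\zeta}$, and no weight longer than $\lambda$ does.
\item If $(\lambda,\zeta)$ is generic then $\Delta_{\lambda,\zeta}$ is simple and projective, and it is not isomorphic to $\Delta_{\mu,\omega}$ for any inequivalent pair $(\mu,\omega)$.
\end{enumerate}
\end{theorem}

Put $n=\ell(\lambda)$, and let $\alpha \colon L_\lambda \to X_n$ be extension by zero from $\bR^{(n)}$.

\begin{lemma} \label{lem:rigid}
The maps $\sigma^j\alpha$, for $j \in \bZ/n$, form a basis of $\Hom_H(L_\lambda,X_n)$, and $\alpha(L_\lambda)$ generates $\Delta_\lambda$. Every morphism $\Delta_\lambda \to X_n$ is the restriction of an element of $k[\bZ/n]$.
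\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:res}, as $L_\lambda$ appears once in $\cC(\bR^{(n)})$ and not in $\cC(\bR^{(n-1)})$. Choose $\bI \in T_\lambda$ consisting of bounded increasing intervals of $\bR$. Then $\psi_{\bI}$ generates the simple object $\alpha(L_\lambda)$ over $H$, and generates $\Delta_\lambda$ over $G$ by transitivity. This proves the second claim. The third follows from the first two.
\end{proof}

\subsection{The key computation}

Suppose $n \ge 2$, and let $\mu$ be a weight of length $n$. Let $c \colon T_\mu \to \bS^{\{n\}}$ send a tuple of arcs to its tuple of included endpoints. For $f \in X_n$, define
\begin{displaymath}
(r_\mu f)(y)=(-1)^n \int_{T_\mu} f(c(\bI))\, \psi_{\bI}(y)\, d\bI.
\end{displaymath}
Up to sign, this is $c^*$ followed by the morphism $\cC(T_\mu) \to X_n$ that takes the point mass at $\bI$ to $\psi_{\bI}$. Therefore $r_\mu$ is a morphism $X_n \to \Delta_\mu$.

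\begin{proposition} \label{prop:key}
If $\mu \ne \lambda$ then $r_\mu$ vanishes on $\Delta_\lambda$. On $\Delta_\lambda$ we have
\begin{displaymath}
r_\lambda=\begin{cases}
1 & \text{if $\lambda$ is not constant,} \\
1+(-1)^n \sigma^{\pm 1} & \text{if $\lambda=\pi(\pm n)$.}
\end{cases}
\end{displaymath}
\end{proposition}

\begin{proof}
We first find the kernel of $r_\mu$. Given $x,y \in \bS^{\{n\}}$, let $A_i$ be the closed arc $[y_i,x_i]$ if $\mu_i=\wa$, and $[x_i,y_i]$ if $\mu_i=\wb$; it is a point when $x_i=y_i$. A tuple $\bI \in T_\mu$ with $c(\bI)=x$ contains $y$ if and only if $A_i \subset I_i$ for all $i$. If two of the $A_i$ meet, there is no such $\bI$. Otherwise, let $U_i$ be the open arc between $A_i$ and $A_{i+1}$. To give $\bI$ is to place the excluded endpoint of each $I_i$ in $U_{i-1}$ (if $\mu_i=\wa$) or $U_i$ (if $\mu_i=\wb$), keeping the order when two share an arc. The choices form a set $\prod U_i^{(d_i)}$ with $\sum d_i=n$, of volume $(-1)^n$. Fixing $\bJ \in T_\lambda$, we obtain
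\begin{equation} \label{eq:vol}
(r_\mu\psi_{\bJ})(y)=\vol \{ x \in \bJ \mid \text{$A_1,\ldots,A_n$ are pairwise disjoint} \}.
\end{equation}

By Lemma~\ref{lem:rigid}, $r_\mu$ agrees on $\Delta_\lambda$ with some $\sum_j a_j\sigma^j$. Put $z=c(\bJ)$. Since $(\sigma^i\psi_{\bJ})(\sigma^j z)=\delta_{i,j}$, the coefficient $a_j$ is the volume \eqref{eq:vol} at the point $y=\sigma^j z$, where $y_i=z_{i-j}$.

\textit{Case $j=0$.} Both ends of $A_i$ lie in $J_i$, so $A_i$ either lies in $J_i$ or contains all the other arcs of $\bJ$. Disjointness therefore means that $A_i \subset J_i$ for all $i$. If $\mu_i=\lambda_i$, this condition says $x_i=z_i$. If $\mu_i \ne \lambda_i$, it holds for all $x_i$ in $J_i$, a set of volume~0. Thus $a_0=\delta_{\lambda,\mu}$.

\textit{Case $j \ne 0$.} Now $A_i$ joins $J_i$ to another arc of $\bJ$. So it covers the gap before $J_i$ if $\mu_i=\wa$, and the gap after $J_i$ if $\mu_i=\wb$. If $\mu$ is not constant then $\mu_i\mu_{i+1}=\wb\wa$ for some $i \in \bZ/n$. In this case $A_i$ meets $A_{i+1}$, and $a_j=0$.

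Suppose $\mu=\pi(n)$. The arcs $A_i=[z_{i-j},x_i]$ are disjoint exactly when $x_{i-1} \notin A_i$ for all $i$. This means that $j=1$ and that each $x_i$ strictly precedes $z_i$ in $J_i$. The set of such $x$ is empty if some $\lambda_i$ is $\wb$, and is a product of $n$ open arcs if $\lambda=\mu$. Thus $a_1=(-1)^n\delta_{\lambda,\mu}$, and $a_j=0$ for $j \ne 0,1$. The case $\mu=\pi(-n)$ is the mirror image, with $j=-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:std}}

(a) We claim that the $\sigma^j\alpha$ with $\sigma^j \in \Aut(\lambda)$ form a basis of $\Hom_H(L_\lambda,\Delta_\lambda)$. For constant $\lambda$ this is Lemma~\ref{lem:rigid}. Otherwise, note that $\sigma^j\alpha$ has image in $\Delta_{\sigma^j\lambda}$. By Proposition~\ref{prop:key}, $r_\lambda$ is a projection onto $\Delta_\lambda$ that fixes $\sigma^j\alpha$ if $\sigma^j \in \Aut(\lambda)$ and kills it if not. The claim follows.

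Hence $\Hom_H(L_\lambda,\Delta_{\lambda,\zeta})$ is the line spanned by $e_\zeta\alpha$, and the image of this map generates $\Delta_{\lambda,\zeta}=e_\zeta\Delta_\lambda$. An endomorphism is determined by the scalar by which it acts on this image. A submodule is proper exactly when $\lambda$ does not occur in it, so the sum of all proper submodules is proper.

(b) Choose $\bJ \in T_\lambda$ with $\infty \in J_n$, and restrict functions to the $H$-orbit $\bR^{(n-1)} \times \{\infty\}$. This kills $\sigma^j\psi_{\bJ}$ for $j \ne 0$, so it takes $e_\zeta\psi_{\bJ}$ to a non-zero multiple of the indicator function of $J_1 \times \cdots \times J_{n-1}$. Therefore $\lambda_1\cdots\lambda_{n-1}$ occurs in $\Delta_{\lambda,\zeta}$, and so does $\lambda$ by (a). Rotating $\lambda$ does not change $\Delta_{\lambda,\zeta}$ up to isomorphism, so all of $W(\lambda)$ occurs. Longer weights do not even occur in $X_n$.

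(c) Both pairs of length one are special, so $n \ge 2$. By Proposition~\ref{prop:key}, $r_\lambda$ acts on $\Delta_{\lambda,\zeta}$ by the scalar $1$ or $1+(-1)^n\zeta^{\pm 1}$, which is non-zero because the pair is generic. A multiple of $e_\zeta r_\lambda$ is thus a retraction $X_n \to \Delta_{\lambda,\zeta}$. So $\Delta_{\lambda,\zeta}$ is projective, and it is simple by (a) and Lemma~\ref{lem:sym}.

Let $f \colon \Delta_{\mu,\omega} \to \Delta_{\lambda,\zeta}$ be an isomorphism. By (b) we have $\ell(\mu)=n$. By Lemma~\ref{lem:rigid}, applied to $fe_\omega$, the map $f$ is given by an element of $k[\bZ/n]$. Hence $\Delta_{\lambda,\zeta} \subset \sum_j \Delta_{\sigma^j\mu}$. Since $r_\lambda$ does not kill $\Delta_{\lambda,\zeta}$, Proposition~\ref{prop:key} shows that $\lambda$ is a rotation of $\mu$. Finally, $f$ commutes with $\sigma^{N(\lambda)}$, so $\omega=\zeta$. \qed

\section{Decomposition of Schwartz space} \label{s:count}

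\subsection{Statement of results}

Let $\cC'$ be the category of modules with no generic simple constituent. The generic simples are projective and injective, so they split off from any module in which they appear. Thus $\cC_{\rm gen}$ is semi-simple and $\cC=\cC_{\rm gen} \oplus \cC'$. We write $M=M_{\rm gen} \oplus M'$ accordingly. For $m \in \bZ$, put $P(m)=I'_{\pi(m)}$. This module is projective, and \eqref{eq:ind} gives
\begin{equation} \label{eq:P}
\dim\Hom(P(m),M)=[M:\pi(m)] \qquad \text{for $M$ in $\cC'$.}
\end{equation}

\begin{theorem} \label{thm:count}
We have the following.
\begin{enumerate}
\item If $(\lambda,\zeta)$ is generic then $\Res\Delta_{\lambda,\zeta} \cong \bigoplus_{\mu \in W(\lambda)} L_\mu$.
\item If $\mu$ is not constant then $I'_\mu=0$.
\item For all $m$, we have $\Res P(m) \cong L_{\pi(m-1)} \oplus L_{\pi(m)}^{\oplus 2} \oplus L_{\pi(m+1)}$.
\end{enumerate}
\end{theorem}

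In (a), Theorem~\ref{thm:std} already shows that the left side contains the right. We next prove the same for (c).

\begin{lemma} \label{lem:lower}
We have $P(0)=X_1$, and $D(m)$ is a quotient of $P(m)$ for $m \ne 0$. For all $m$, we have $[P(m):\pi(m \pm 1)] \ge 1$ and $[P(m):\pi(m)] \ge 2$.
\end{lemma}

\begin{proof}
The module $X_1=I_\varnothing$ is indecomposable and not simple, so it equals $P(0)$. The bounds for $m=0$ follow from \eqref{eq:res}.

Let $m \ne 0$. By Theorem~\ref{thm:std}, $D(m)$ is indecomposable and is not a generic simple, so it lies in $\cC'$. It is generated by $L_{\pi(m)}$, so it is a quotient of $I_{\pi(m)}$, and hence of $P(m)$. As $\pi(\bar m)$ occurs in $D(m)$, it occurs in $P(m)$. Now $[P(m):\pi(l)]=\dim\Hom(P(l),P(m))$ is symmetric in $l$ and $m$ by Lemma~\ref{lem:sym}. The first bound follows for all $m$.

In particular, a weight of length $|m|+1$ occurs in $P(m)$, but not in its quotient $D(m)$. So $P(m)$ is not simple, and $[P(m):\pi(m)]=\dim\End(P(m)) \ge 2$ by Lemma~\ref{lem:sym}.
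\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}}

Fix $n \ge 1$. The length of $\cC(\bR^{(n)})$ is $\sum_\ell \binom{n}{\ell}2^\ell=3^n$, so \eqref{eq:res} gives
\begin{displaymath}
\len X_n=n(3^n+3^{n-1})=4n3^{n-1}.
\end{displaymath}

Let $M=\Delta_{\lambda,\zeta}$ be a generic simple, and write $\ell=\ell(\lambda)$ and $N=N(\lambda)$. Theorem~\ref{thm:std}(b) gives $\len M \ge 2N$. Together with \eqref{eq:ind}, it also shows that the multiplicity of $M$ in $X_n$ is
\begin{displaymath}
\dim\Hom(X_n,M) \ge N\binom{n-1}{\ell}+N\binom{n-1}{\ell-1}=N\binom{n}{\ell}.
\end{displaymath}
The rotation class of $\lambda$ has $N$ elements and admits $\ell/N$ values of $\zeta$. The sum of $N^2$ over all pairs of length $\ell$, up to equivalence, is therefore $\ell 2^\ell$. The two special pairs contribute $1$ each, and inequivalent generic pairs give distinct simples. Hence
\begin{displaymath}
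\len\,(X_n)_{\rm gen} \ge 2\sum_{\ell=1}^n \binom{n}{\ell}(\ell 2^\ell-2)=4n3^{n-1}-4(2^n-1).
\end{displaymath}
On the other hand, $\len P(m) \ge 4$ by Lemma~\ref{lem:lower}, and so
\begin{displaymath}
\len X_n'=\sum_\mu \binom{n-1}{\ell(\mu)} \len I'_\mu \ge 4\sum_{m \in \bZ}\binom{n-1}{|m|}=4(2^n-1).
\end{displaymath}
The two lower bounds add up to $\len X_n$, so both are equalities, term by term. Letting $n$ grow, we find that $\len M=2N$ for every generic simple, that $I'_\mu=0$ for every non-constant $\mu$, and that $\len P(m)=4$ for every $m$. \qed

\section{The special block}

\subsection{Simples and projectives}

It remains to describe $\cC'$. By \eqref{eq:P} and Theorem~\ref{thm:count}(c),
\begin{equation} \label{eq:cartan}
\dim\Hom(P(l),P(m))=\begin{cases}
2 & \text{if $l=m$,} \\
1 & \text{if $|l-m|=1$,} \\
0 & \text{otherwise.}
\end{cases}
\end{equation}

\begin{proposition} \label{prop:special}
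The module $P(m)$ is the projective cover of $M(m)$, and $\Res M(m) \cong L_{\pi(m)}$. Every simple of $\cC'$ is isomorphic to exactly one $M(m)$. In particular, $\cC'=\cC_{\rm sp}$.
\end{proposition}

\begin{proof}
Suppose some $P(m)$ is decomposable, and take $|m|$ minimal. Then $m \ne 0$. By \eqref{eq:cartan}, $P(m)$ is a sum of two projectives with endomorphism ring $k$, and these are simple by Lemma~\ref{lem:sym}. The indecomposable quotient $D(m)$ is then simple and projective. Since $\pi(\bar m)$ occurs in $D(m)$, it is a quotient of $P(\bar m)$, and hence a summand. But $P(\bar m)$ is indecomposable and not simple, a contradiction.

Thus $P(m)$ is indecomposable, and it is the projective cover of its quotient $M(m)$. The $P(m)$ have distinct restrictions, so the $M(m)$ are mutually non-isomorphic. Let $S$ be a simple of $\cC'$. By Theorem~\ref{thm:count}(b) and \eqref{eq:ind}, only constant weights occur in $S$. By \eqref{eq:P}, $[S:\pi(m)]$ is $1$ if $S \cong M(m)$ and $0$ otherwise. The remaining claims follow.
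\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a,c)]
The classification follows from Theorem~\ref{thm:std} and Proposition~\ref{prop:special}. The restrictions of the simples are given by Theorem~\ref{thm:count}(a) and Proposition~\ref{prop:special}, and they determine the dimensions. The rule for induction follows from \eqref{eq:ind} and Theorem~\ref{thm:count}(b). Finally, $D(m)$ is a quotient of $P(m)$ in which $\pi(m)$ occurs once, $\pi(\bar m)$ occurs, and no weight of length $|m|+1$ occurs. By Theorem~\ref{thm:count}(c), its constituents are its top $M(m)$ and one copy of $M(\bar m)$.
\end{proof}

\subsection{Description of the category} \label{ss:equiv}

We now compute the compositions of maps between the $P(m)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Only the equivalence is left to prove. Choose non-zero maps $x_m \colon P(m) \to P(m+1)$ and $y_m \colon P(m+1) \to P(m)$. By \eqref{eq:cartan}, we have $x_{m+1}x_m=0$ and $y_my_{m+1}=0$.

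The module $P(m)$ is an indecomposable injective, and its socle is $M(m)$ by Lemma~\ref{lem:sym}. The image of $y_m$ contains this socle, so the map $P(m) \to M(m) \subset P(m)$ lifts through $y_m$. The lift is a multiple of $x_m$, and thus $y_mx_m \ne 0$. Likewise $x_{m-1}y_{m-1} \ne 0$. Neither map is invertible, as $P(m \pm 1)$ is indecomposable and not isomorphic to $P(m)$. So each spans the one-dimensional radical of $\End(P(m))$. Rescaling $y_1,y_2,\ldots$ and $y_{-1},y_{-2},\ldots$ in turn, we can arrange that $y_mx_m=x_{m-1}y_{m-1}$ for all $m$.

Precomposition with the $x_m$ and $y_m$ now makes $\Phi(M)=\bigoplus_m \Hom(P(m),M)$ a graded $R$-module. The bases just found show that $\Phi(P(m))$ is free of rank one, generated in degree $m$, and that $\Phi$ is fully faithful on the $P(m)$. The functor $\Phi$ is exact, and on either side every object has a presentation by finite sums of these projectives. Hence $\Phi$ is an equivalence.
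\end{proof}

\begin{remark}
The action of normalizers on special simples, an ingredient of the proof in \cite[\S 6]{circle}, can be recovered afterwards. Let $m>0$ and $b \in \bS^{\{m+1\}}$. The invariants of the stabilizer of $b$ in $M(m)$ form the space $\Hom(X_{m+1},M(m))$ \cite[\S 11]{repst}, which is a line by \eqref{eq:ind}. The module $M(m) \subset D(m+1)$ lies in the $\epsilon(m+1)$-eigenspace of $\sigma$ on $X_{m+1}$. By Lemma~\ref{lem:sym}, this eigenspace maps onto $M(m)$. So an element of $G$ that rotates $b$ by one step acts on the line by $\epsilon(m+1)$.
\end{remark}

\section{Semisimplification}

\subsection{Products of special simples}

Write $M \approx M_1$ if $M$ and $M_1$ become isomorphic after adding projective summands. This relation is compatible with tensor products. It also preserves dimension, since projectives have dimension~0 by Theorem~\ref{thm:count}. The next lemma is proved in \cite{circle} from the tensor product rule for $H$ and the action of normalizers, but it follows directly from the constituents of $P(m)$.

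\begin{lemma} \label{lem:tensor}
We have $M(m) \otimes M(n) \approx M(m+n)$ for all $m,n \in \bZ$.
\end{lemma}

\begin{proof}
By adjunction, $X_1 \otimes M(m)$ and $I_{\pi(m)}$ both represent $\Hom_H(L_{\pi(m)},\Res(-))$, so they are isomorphic. The constituents of $X_1$ are $\bbone$, $\bbone$, $M(1)$, and $M(-1)$. Comparing with $P(m)$, we see that the special constituents of $M(m) \otimes M(1)$ and $M(m) \otimes M(-1)$, taken together, are $M(m+1)$ and $M(m-1)$. Each product has non-zero dimension, so each has exactly one of them. Thus, up to $\approx$, the two products are $M(m+1)$ and $M(m-1)$ in some order.

Taking $m=1$ and $m=-1$ shows that $M(1) \otimes M(-1) \approx \bbone$. Therefore the statement $M(m) \otimes M(1) \approx M(m+1)$ is equivalent to $M(m+1) \otimes M(-1) \approx M(m)$, and so, by the previous paragraph, to $M(m+1) \otimes M(1) \approx M(m+2)$. It holds for $m=0$, and hence for all $m$. Thus $M(\pm m) \approx M(\pm 1)^{\otimes m}$ for $m \ge 0$, and the lemma follows.
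\end{proof}

\subsection{Heller shifts} \label{ss:heller}

We finish as in \cite[\S 8]{circle}, using three standard results.
\begin{enumerate}[label=(\roman*)]
\item The category $\cC^{\rm ss}$ is semi-simple, and its simples are the indecomposables of $\cC$ of non-zero dimension \cite[\S 2]{EO}.
\item Every non-projective indecomposable finite dimensional graded $R$-module is a \emph{zigzag module} \cite[\S\S 5.2, 5.3]{Germoni}. Such a module has a basis $v_p,\ldots,v_q$ with $\deg v_i=i$. For $i$ of one parity, $x$ and $y$ kill $v_i$. For $i$ of the other parity, $xv_i=v_{i-1}$ and $yv_i=v_{i+1}$, where $v_{p-1}=v_{q+1}=0$. (In the reference $x$ and $y$ anti-commute; change the sign of $x$ in odd degrees.)
\item A semi-simple pre-Tannakian category with invertible simples is determined by its group of simples and the sign by which the symmetry acts on $S \otimes S$ for each simple $S$ \cite[Theorem~3.3]{JS}. This sign is $\dim S$.
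\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
Let $\Omega M$ be the kernel of the projective cover of $M$, and $\Omega^{-1}M$ the cokernel of its injective envelope. Since projectives and injectives coincide, these are inverse operations on non-projective indecomposables. Tensoring the defining sequences with a module $M_1$ gives $\Omega^{\pm 1}(M) \otimes M_1 \approx \Omega^{\pm 1}(M \otimes M_1)$, by Schanuel's lemma. With Lemma~\ref{lem:tensor}, we obtain
\begin{equation} \label{eq:heller}
\Omega^aM(m) \otimes \Omega^bM(n) \approx \Omega^{a+b}M(m+n), \qquad \dim\Omega^aM(m)=(-1)^{m+a}.
\end{equation}

The module $\Phi(M(m))$ is $k$ in degree $m$. Its minimal resolution is the tensor product of the periodic resolutions over $k[x]/(x^2)$ and $k[y]/(y^2)$, and the $a$th term has generators in degrees $m-a,m-a+2,\ldots,m+a$. For $a>0$, the $a$th syzygy has the same generators. It lies in the preceding term, which is concentrated in degrees $m-a$ through $m+a$. So it is the zigzag module on this range with generators at the ends. Dually, $\Omega^{-a}M(m)$ is the other zigzag module on the same range.

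A zigzag module has dimension $\sum_{i=p}^q(-1)^i$ in $\cC$, which is non-zero exactly when $q-p$ is even. By (i) and (ii), the $\Omega^aM(m)$ with $(m,a) \in \bZ^2$ therefore list the simples of $\cC^{\rm ss}$ without repetition. By \eqref{eq:heller}, they form the group $\bZ^2$ and have the same dimensions as the corresponding lines in $\cD$. Now apply (iii).
\end{proof}

\begin{thebibliography}{EGNO}

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik. \emph{Tensor categories}. Mathematical Surveys and Monographs 205, American Mathematical Society, 2015.

\bibitem[EO]{EO} P.~Etingof, V.~Ostrik. On semisimplification of tensor categories. In \emph{Representation theory and algebraic geometry}, Birkh\"auser, 2022. arXiv:1801.04409.

\bibitem[Ger]{Germoni} J.~Germoni. Indecomposable representations of special linear Lie superalgebras. \emph{J.~Algebra} 209 (1998), 367--401.

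\bibitem[HS]{repst} N.~Harman, A.~Snowden. Oligomorphic groups and tensor categories. arXiv:2204.04526. Numbering as cited in \cite{circle}.

\bibitem[HSS1]{line} N.~Harman, A.~Snowden, N.~Snyder. The Delannoy category. \emph{Duke Math.~J.} 173 (2024), 3219--3291. arXiv:2211.15392. Numbering as cited in \cite{circle}.

\bibitem[HSS2]{circle} N.~Harman, A.~Snowden, N.~Snyder. The circular Delannoy category. arXiv:2303.10814 (2023).

\bibitem[JS]{JS} A.~Joyal, R.~Street. Braided tensor categories. \emph{Adv.\ Math.} 102 (1993), 20--78.

\end{thebibliography}

\end{document}
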